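\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\un}{\mathrm{union}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\cpl}{cpl}

\title{Optimal Rates for the Joint Estimation of\\ Multiple Directed Gaussian Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

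\begin{abstract}
We study the $\ell_0$-penalized maximum likelihood estimator of $K$ related Gaussian directed acyclic graph (DAG) models on $p$ variables whose ordering is unknown. Its existing error bound requires a beta-min condition, a degree bound and an overlap condition in each of the $p!$ orderings, as well as balanced samples and $K=o(\log p)$. We show that none of these is needed. The estimator satisfies an oracle inequality in Kullback--Leibler loss, with absolute constants, for arbitrary positive definite covariance matrices. Bounded variances and a lower eigenvalue bound turn this into a Frobenius bound. If the union of the DAGs has $s$ edges and there are $n$ observations in total, a suitable penalty gives the rate $\{K(p+s)+s\log(ep^2/s)\}/n$, and we prove that this rate is minimax. The main tool is an information inequality for Gaussian quadratic forms in data-dependent sums of rank-one matrices.
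\end{abstract}

\noindent\textbf{Keywords:} structural equation model, graphical model, oracle inequality, minimax rate, high-dimensional statistics.

\section{Introduction}

A DAG model describes a joint distribution by one regression per variable. Data often come in several related classes, such as tissues or disease states, whose graphs share many edges although their edge weights differ. Pooling the classes should make the graph cheaper to find. This paper determines by how much.

When the ordering of the variables is known, the likelihood splits into independent model selection problems. For one DAG, Verzelen~\cite{Ver} proved in this setting a Kullback--Leibler oracle inequality that assumes nothing about the covariance matrix, together with minimax lower bounds. See also~\cite{BCG} for a known graph and~\cite{LC} for several DAGs with a known ordering.

When the ordering is unknown, acyclicity couples the regressions. Van de Geer and B\"uhlmann~\cite{vdGB} obtained Frobenius error bounds for the $\ell_0$-penalized maximum likelihood estimator (MLE) of one DAG. Wang, Segarra and Uhler~\cite{WSU} extended the estimator and the bounds to several DAGs. Both analyses assume that the distribution has a sparse representation with mostly large coefficients in \emph{every} ordering. Other guarantees concern penalized least squares~\cite{AAZ}, group penalties under equal error variances~\cite{Chen}, integer programming~\cite{XTKS}, Bayesian order-based scores under faithfulness~\cite{CT}, and generalized linear DAGs~\cite{DLA}. These results also use conditions on all orderings or conditions that identify the graph.

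We show that estimation needs no such conditions. Our main theorem is an analogue of Verzelen's inequality for an unknown ordering and any number of classes. It recovers the error bound of~\cite{WSU} without five of the eight conditions used there, and it is new already for $K=1$. A matching lower bound shows that each class must pay for its own $p+s$ parameters, while the cost $s\log(ep^2/s)$ of finding the graph is paid once.

Section~\ref{sec:prelim} fixes notation and recalls the earlier guarantee. Section~\ref{sec:est} defines the estimators, Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} discusses what remains open. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $c,C>0$ are absolute constants that may change from line to line, and $0\log(\cdot/0)=0$.

\subsection{DAGs and linear structural equation models}

A linear structural equation model (SEM) on a DAG $\G$ with nodes $[p]$ is $X=A^TX+\epsilon$, where $A$ is supported on the edges of $\G$, $\epsilon\sim N(0,\Omega)$, and $\Omega$ is diagonal and positive. Its law $P_{A,\Omega}$ has precision matrix $(I-A)\Omega^{-1}(I-A)^T$. We write $|\G|$ for the number of edges.

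Let $X\sim N(0,\Sigma)$ with $\Sigma\succ0$. For $S\subseteq[p]\setminus\{j\}$, let $a_{jS}\in\mathbb R^p$ and $\omega_{jS}$ be the coefficient vector and the residual variance in the regression of $X_j$ on $X_S$. Regressing each variable on its predecessors in an ordering $\pi$ gives an SEM $(A_{0\pi},\Omega_{0\pi})$ for $X$, whose graph we denote by $\G_{0\pi}$.

\subsection{Collections of DAGs}

For $k\in[K]$ we observe a matrix $\hat X^{(k)}$ whose $n_k$ rows are drawn from $P^{(k)}=N(0,\Sigma^{(k)})$, with $\Sigma^{(k)}\succ0$. All rows are independent. Put $n=\sum_kn_k$, $w_k=n_k/n$ and $n_{\min}=\min_kn_k$. A superscript $(k)$ refers to class $k$, and the superscript ``union'' to the union of the $K$ edge sets.

A \emph{collection} is a tuple $\bG=(\G^{(1)},\dots,\G^{(K)})$ of DAGs. With $s=|\G^\un|$ and $m=m(\bG)=\sum_k|\G^{(k)}|$, its complexity is
\[
\cpl(\bG)=s\log\frac{ep^2}{s}+m\log\frac{eKs}{m}.
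\]
Since $s\le m\le Ks$, we have
\begin{equation}\label{eq:cpl}
s+m\le\cpl(\bG)\le Ks+s\log(ep^2/s).
\end{equation}
The approximation error of $\bG$ is
\[
\mathcal K(\bG)=\sum_kw_k\min\big\{\KL(P^{(k)}\|P_{A,\Omega}):\ (A,\Omega)\text{ an SEM on }\G^{(k)}\big\}.
\]

An estimator returns, for each $k$, an SEM $(\hat A^{(k)},\hat\Omega^{(k)})$ and an ordering $\hat\pi_k$ consistent with its graph. We use two losses, the second being that of~\cite{vdGB,WSU}:
\begin{align*}
L_{\KL}&=\sum_kw_k\KL\big(P^{(k)}\,\|\,P_{\hat A^{(k)},\hat\Omega^{(k)}}\big),\\
L_F&=\sum_kw_k\Big(\|\hat A^{(k)}-A^{(k)}_{0\hat\pi_k}\|_F^2+\|\hat\Omega^{(k)}-\Omega^{(k)}_{0\hat\pi_k}\|_F^2\Big).
\end{align*}
Our upper bounds hold simultaneously for all choices of the consistent orderings.

\subsection{The existing guarantee}\label{sec:wsu}

Suppose that the data come from DAGs $\G_0^{(k)}$ with a common ordering and $s=|\G_0^\un|$. Theorem~4.9 of~\cite{WSU} takes $\lambda^2\asymp n^{-1}(\log p)(p/s\vee1)$ in the estimator described below. It states that, with high probability,
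\begin{equation}\label{eq:wsu}
L_F=O(\lambda^2s),\qquad |\hat\G^\un|\asymp|\G^\un_{0\hat\pi}|\asymp s .
\end{equation}
Conditions 4.2--4.4 of that paper bound the variances, the smallest eigenvalues, and the in-degree allowed in the search. Its other five conditions require the following.
\begin{itemize}
\item[4.1] Each $\G_0^{(k)}$ is a sparsest DAG representing $P^{(k)}$.
\item[4.5] For every $\pi$, the in-degrees of $\G_{0\pi}^\un$ are $O(n^{1/3}/(K^{7/3}\log p))$.
\item[4.6] $K=o(\log p)$, and the $n_k$ are of the same order.
\item[4.7] For every $\pi$, $|\G^\un_{0\pi}|\le c_t\sum_kw_k|\G^{(k)}_{0\pi}|$.
\item[4.8] For every $\pi$ and $k$, a fraction $1-\eta_1$ of the edges of $\G^{(k)}_{0\pi}$ have absolute weight above $\tau_0$, where $\tau_0^2=(\log p)(p/s\vee1)/(n\eta_0^2)$.
\end{itemize}

\section{Joint estimation of multiple DAGs}\label{sec:est}

\subsection{The penalized maximum likelihood estimator}

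Fix an integer $1\le d\le p$ and a nonempty family $\mathbb F$ of collections in which every DAG has in-degree at most $d$. Let $\hat a^{(k)}_{jS}$ be the least squares version of $a^{(k)}_{jS}$, and let $\hat\omega^{(k)}_{jS}$ be the residual sum of squares divided by $n_k$. Writing $S_j^{(k)}$ for the parent set of $j$ in $\G^{(k)}$, define
\begin{equation}\label{eq:est}
\hat\bG\in\arg\min_{\bG\in\mathbb F}\ \sum_kw_k\sum_j\log\hat\omega^{(k)}_{jS^{(k)}_j}+\pen(\bG).
\end{equation}
The SEMs $(\hat A^{(k)},\hat\Omega^{(k)})$ are the least squares fits on $\hat\bG$. This is the penalized MLE with the continuous parameters profiled out.

The estimator of~\cite{WSU} is the case in which $\mathbb F$ consists of all collections with a common ordering and in-degree at most $d$, and $\pen(\bG)=\lambda^2|\G^\un|$. We call it the \emph{union-penalized MLE}.

\subsection{A refitted version}

Split each class into two parts, of sizes $n_k'=\lfloor n_k/2\rfloor$ and $n_k-n_k'$. Compute $\hat\bG$ from the first parts, with weights $n_k'/n'$ and penalty $64\cpl(\bG)/n'$, where $n'=\sum_kn_k'$. Then fit least squares on $\hat\bG$ using the second parts. We call the result the \emph{refitted estimator}.

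\section{Consistency guarantees}\label{sec:main}

\subsection{An oracle inequality}

The first two conditions concern only the tuning of the estimator.

\begin{condition}\label{A}
$\pen(\bG)\ge64\cpl(\bG)/n$ for all $\bG\in\mathbb F$.
\end{condition}

\begin{condition}\label{B}
$d\log(ep/d)\le\alpha n_{\min}$, where $\alpha>0$ is a sufficiently small absolute constant.
\end{condition}

\begin{condition}\label{C}
$\Sigma^{(k)}_{jj}\le\sigma_0^2$ and $\Sigma^{(k)}\succeq\Lambda I$ for all $j,k$, where $\Lambda>0$.
\end{condition}

We write $C'$ for constants that depend only on $\sigma_0^2$ and $\Lambda$. Define
\[
\mathcal R=\min_{\bG\in\mathbb F}\{\mathcal K(\bG)+\pen(\bG)\}+\frac{Kp}{n}.
\]

\begin{theorem}\label{thm:main}
Let $\Sigma^{(1)},\dots,\Sigma^{(K)}$ be arbitrary positive definite matrices.
\begin{enumerate}
\item[(i)] Under Conditions~\ref{A} and~\ref{B}, the estimator~\eqref{eq:est} satisfies
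\[
\E\big[L_{\KL}+\pen(\hat\bG)\big]\le C\mathcal R .
\]
For every $x>0$, with probability at least $1-3e^{-x}-e^{-cn_{\min}}$,
\[
L_{\KL}+\pen(\hat\bG)\le C(\mathcal R+px/n).
\]
\item[(ii)] If Condition~\ref{C} also holds, then $\E L_F\le C'\mathcal R$, and $L_F\le C'(\mathcal R+px/n)$ on the same event.
\item[(iii)] Assume only that $n_{\min}\ge40d$, and take $\pen=\cpl/n$ in the definition of $\mathcal R$. The refitted estimator satisfies $\E L_{\KL}\le C\mathcal R$. Under Condition~\ref{C} it also satisfies $\E L_F\le C'\mathcal R$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The theorem does not assume that the distributions are sparse, faithful, or consistent with a common ordering. Misspecification enters only through $\mathcal K$.

If the true collection belongs to $\mathbb F$ and has $s$ union edges and $m$ edges in total, the penalty $64\cpl/n$ gives
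\begin{equation}\label{eq:rate}
\E L_{\KL}\le\frac Cn\Big(Kp+s\log\frac{ep^2}s+m\log\frac{eKs}m\Big)
\end{equation}
without knowledge of $s$ or $m$. In part~(iii), the sample size needed per class does not depend on $p$. It is optimal up to a constant factor, because a regression on $d$ parents has zero residual when $n_k\le d$.

\subsection{The union-penalized MLE}

\begin{corollary}\label{cor:union}
Suppose that the data come from DAGs with a common ordering, in-degree at most $d$, and $s=|\G_0^\un|\ge1$. Assume Conditions~\ref{B} and~\ref{C}, and let
\[
\lambda^2\ge\frac{64\{K+\log(ep^2)\}}{n}\Big(\frac ps\vee1\Big).
\]
There is $C_F=C_F(\sigma_0^2,\Lambda)$ such that, with probability at least $1-2p^{-2}$, the union-penalized MLE satisfies
\[
L_F\le C_F\lambda^2s,\qquad|\hat\G^\un|\le Cs .
\]
If Condition~\ref{D} below also holds, then on the same event $|\hat\G^\un|\asymp|\G^\un_{0\hat\pi}|\asymp s$ for every ordering $\hat\pi$ consistent with $\hat\G^\un$, with constants depending only on $\kappa$.
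\end{corollary}

A lower bound on the number of selected edges needs some signal strength, since arbitrarily weak edges cannot be detected. The following pooled condition is enough.

\begin{condition}\label{D}
There is $\kappa\in(0,1]$ such that, for every $\pi$, at least $\kappa\max(s,|\G^\un_{0\pi}|)$ pairs $(i,j)$ satisfy $\sum_kw_k[A^{(k)}_{0\pi}]_{ij}^2\ge2C_F\lambda^2/\kappa$.
\end{condition}

\subsection{Comparison of the conditions}

Conditions~\ref{B} and~\ref{C} follow from Conditions 4.2--4.4 of~\cite{WSU}. As in the proofs given there, the constant in the degree bound is taken small, the constant in $\lambda^2$ is taken large, and the true graphs are feasible. For $K\le\log p$ our smallest admissible $\lambda^2$ has the same order as theirs. Corollary~\ref{cor:union} thus gives the error bound in~\eqref{eq:wsu} without any of the five conditions listed in Section~\ref{sec:wsu}.\footnote{The theorem in~\cite{WSU} is stated with probability $1-\exp(-cp)$. Its proof, in Appendix~A.2.2 there, gives $1-\exp(-c\log p)$, and this is the level we match.} For $K=1$, it removes the beta-min condition and the degree bound over all orderings from the Frobenius bound of~\cite{vdGB}.

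The edge counts in~\eqref{eq:wsu} are covered as well. Assume their Conditions 4.1, 4.7 and 4.8, and set $\gamma=(1-\eta_1)/c_t$. Let $f_{ij}\le1$ be the total weight $w_k$ of the classes with $|[A_{0\pi}^{(k)}]_{ij}|>\tau_0$. Then $\sum f_{ij}\ge\gamma|\G^\un_{0\pi}|$, so at least $\gamma|\G^\un_{0\pi}|/2$ pairs have $f_{ij}\ge\gamma/2$. These pairs have weighted mean square at least $\gamma\tau_0^2/2$. Moreover $|\G^\un_{0\pi}|\ge\sum_kw_k|\G^{(k)}_0|\ge s/c_t$. Hence Condition~\ref{D} holds with $\kappa=\gamma/(2c_t)$ once $\eta_0$ is small, which their proof also requires.

The removed conditions exclude very simple models. Take a binary tree directed away from its root, with edge weights $1/4$ and unit error variances, so that Condition~\ref{C} holds. Marginalizing the interior nodes makes every pair of leaves conditionally dependent. An ordering that lists the leaves first therefore has in-degree of order $p$, and Condition 4.5 fails once $p\gg n^{1/3}$. Theorem~\ref{thm:main} applies to this model as soon as $n\ge C\log p$.

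\subsection{Minimax optimality}

Let $\mathcal P(s,d)$ be the set of tuples $(P^{(1)},\dots,P^{(K)})$ generated by SEMs on a common DAG with at most $s$ edges and in-degree at most $d$, such that all eigenvalues of all $\Sigma^{(k)}$ lie in $[1/4,4]$. Edge weights may be zero.

\begin{theorem}\label{thm:minimax}
Let $p$ exceed an absolute constant, and let $1\le d\le p/2$ and $0\le s\le pd$ be integers. Suppose that $n_{\min}\ge40d$ and $n\ge d\log(ep/d)$. For $L=L_{\KL}$ and for $L=L_F$,
\[
\inf_{\text{estimators}}\ \sup_{\mathcal P(s,d)}\E L\ \asymp\ \frac{K(p+s)+s\log(ep^2/s)}{n},
\]
with absolute constants. When $\mathbb F$ contains all collections with a common ordering and in-degree at most $d$, the refitted estimator attains this rate. Under Condition~\ref{B}, so does~\eqref{eq:est} with $\pen=64\cpl/n$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. It shows that the rate $(p+s)(\log p)/n$ of~\cite{WSU} cannot hold when $K\gg\log p$. That rate is also not optimal when $s\ll p$ and $K\ll\log p$.

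\section{Discussion}\label{sec:disc}

We have determined the minimax rate for jointly estimating sparse Gaussian DAG models with an unknown ordering, and shown that penalized likelihood attains it with no condition on signal strength.

As in~\cite{vdGB,WSU}, the results concern a global optimum, and they do not assert that the estimated ordering is causal. They do not cover greedy search, or the interventional estimator of~\cite{WSU}, which ties parameters across classes. The absolute constants are large and have not been optimized. The lower bound leaves $m$ unrestricted, so we do not claim that~\eqref{eq:rate} is sharp when $m\ll Ks$.

\appendix
\section{Theoretical analysis}

We first outline the argument. After whitening, a candidate DAG corresponds to a matrix $M=\sum_j\xi_j\xi_j^T$, where the unit vector $\xi_j$ depends only on the parents of $j$. The usual likelihood ratio argument~\cite{BC} controls a Hellinger-type quantity that is logarithmic in the large eigenvalues of $M$. Our losses can be linear in them. We must therefore show that a selected graph cannot hide its large eigenvalues in directions where the sample has little variance.

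An eigenvalue $\mu$ is visible in a random subsample of the $\xi_j$ taken at a rate of order $1/\mu$. If it is hidden from the data, two independent subsamples at that rate must share much information. Shared information telescopes over dyadic rates, so no logarithm is lost when the scales are added.

Several ingredients come from elsewhere. Bounding selection bias by mutual information is the idea of~\cite{RZ}, and approximation by subsampling is Maurey's method~\cite{Pis}. Similar telescoping sums occur in multilevel diversity coding~\cite{YZ} and correlation rounding~\cite{Mon,RT}. Splitting Gaussian data by adding and subtracting noise is used in post-selection inference~\cite{RY}.

\subsection{The score}

Let $\psi(y)=y-1-\log y$, and note that
\begin{equation}\label{eq:psi}
(y-1)^2\le2\max(y,1)\psi(y).
\end{equation}
Write $\hat X^{(k)}=Z_k(\Sigma^{(k)})^{1/2}$, where the $Z_k$ are independent standard Gaussian matrices. Within one class, define the unit vectors
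\[
\xi_{jS}=\Sigma^{1/2}(e_j-a_{jS})/\sqrt{\omega_{jS}} .
\]
For a DAG $\G$ with parent sets $S_j$, let $\Xi_\G$ have columns $\xi_{jS_j}$, and put $M_\G=\Xi_\G\Xi_\G^T$. Then $\tr M_\G=p$, and acyclicity gives $\log\det M_\G=\log\det\Sigma-\sum_j\log\omega_{jS_j}$. For an SEM on $\G$ with columns $a_j$ and variances $\omega_j$, the Gaussian divergence formula reads
\begin{equation}\label{eq:KL}
2\KL(P\|P_{A,\Omega})=-\log\det M_\G+\sum_j\Big\{\frac{\|\Sigma^{1/2}(a_j-a_{jS_j})\|^2}{\omega_j}+\psi\Big(\frac{\omega_{jS_j}}{\omega_j}\Big)\Big\}.
\end{equation}

For a tuple $M=(M_k)$ of positive definite matrices, put
\[
D(M)=\sum_kn_k\tr\psi(M_k),\qquad F(M)=\sum_k\big\{\tr Z_k(M_k-I)Z_k^T-n_k\log\det M_k\big\}.
\]
Write $D(\bG)$ and $F(\bG)$ for their values at the matrices of a collection. By~\eqref{eq:KL}, $D(\bG)=2n\mathcal K(\bG)$. Finally, let
\[
\rho^{(k)}_{jS}=\|Z_k\xi^{(k)}_{jS}\|^2-n_k-n_k\log(\hat\omega^{(k)}_{jS}/\omega^{(k)}_{jS})\ge0,\qquad \rho(\bG)=\sum_{j,k}\rho^{(k)}_{jS_j^{(k)}}.
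\]
Then $n$ times the criterion in~\eqref{eq:est} equals
\begin{equation}\label{eq:score}
F(\bG)-\rho(\bG)+n\pen(\bG)+\text{a term that does not depend on }\bG.
\end{equation}

\subsection{The information inequality}

We write $H$ for entropy and $I(\cdot\,;\cdot)$ for mutual information, both in nats.

\begin{proposition}\label{prop:key}
Let $\Xi=(\Xi_1,\dots,\Xi_K)$ be a random tuple of invertible $p\times p$ matrices with unit columns. Suppose that it takes finitely many values; it may depend on $Z=(Z_k)$ arbitrarily. Let $\xi_j$ be the tuple of $j$th columns, $M_k=\Xi_k\Xi_k^T$, and $\mathsf H=\sum_jH(\xi_j)$. For an absolute constant $C_1$,
\[
\E D(M)\le C_1\{\E F(M)+4\mathsf H\}.
\]
\end{proposition}

We use Talagrand's inequality~\cite{Tal}: the squared Wasserstein distance between a law $\nu$ and the standard Gaussian law $\gamma$ is at most $2\KL(\nu\|\gamma)$. Applied to conditional laws, it has the following form.
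\begin{itemize}
\item[(T)] Let $N$ be a standard Gaussian vector and $V$ a random element. On an enlarged probability space there is a standard Gaussian $\tilde N$, independent of $V$, with $\E\|N-\tilde N\|^2\le2I(N;V)$.
\end{itemize}
We also need three lemmas. In the first two, $\cS$ is a random state and $V$ is a function of $\cS$.

\begin{lemma}\label{lem:replica}
Let $\cO,\cO'$ be conditionally i.i.d.\ given $\cS$, and let $f$ take values in a Euclidean space. Put $\bar f=\E[f(\cO,V)\mid\cS]$ and $\sigma^2=\E\|f(\cO,V)-\bar f\|^2$. From $\cS$ and independent randomness one can generate $\hat f$, with the same law as $f(\cO,V)$, such that
\[
\E\|\hat f-\bar f\|^2\le9\sigma^2,\qquad I(\hat f;\cS\mid V)\le I(\cO;\cO'\mid V).
\]
\end{lemma}

\begin{proof}
Draw $\cO^*$ from the conditional law of $\cO'$ given $(\cO,V)$, conditionally independently of $\cS$, and set $\hat f=f(\cO^*,V)$. The triples $(\cO,\cO^*,V)$ and $(\cO,\cO',V)$ have the same law. Hence $\E\|\hat f-f(\cO,V)\|^2=2\sigma^2$, and the first claim follows from $(1+\sqrt2)^2\le9$. By data processing, $I(\hat f;\cS\mid V)\le I(\cO^*;\cO\mid V)=I(\cO';\cO\mid V)$.
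\end{proof}

Suppose that for each $j\in[p]$ a channel produces an output $O_j$ from $\cS$. A \emph{sample of intensity $\theta$}, denoted $\cO_\theta$, contains a Poisson$(\theta)$ number of outputs from each channel. The counts are independent of each other and of $\cS$, and the outputs are conditionally independent given $\cS$. Each output is labeled by its channel and carries an independent uniform mark, which we use for randomization. Let $\cO'_\theta$ be a conditionally independent copy given $\cS$.

\begin{lemma}\label{lem:telescope}
For any $\theta_0>0$, summing over $\theta=\theta_0,\theta_0/2,\theta_0/4,\dots$,
\[
\sum_\theta\theta^{-1}I(\cO_\theta;\cO_\theta'\mid V)\le2\sum_jI(O_j;\cS).
\]
\end{lemma}

\begin{proof}
Assume that the right side is finite, and put $h(\theta)=I(\cO_\theta;\cS\mid V)$. Information is subadditive over conditionally independent outputs, and $I(O_j;\cS\mid V)\le I(O_j;\cS)$. Thus $h(\theta)\le\theta\sum_jI(O_j;\cS)$. The pair $(\cO_\theta,\cO'_\theta)$ is a sample of intensity $2\theta$ divided by independent fair coins. The chain rule therefore gives $I(\cO_\theta;\cO'_\theta\mid V)=2h(\theta)-h(2\theta)$. Each summand equals $2\{h(\theta)/\theta-h(2\theta)/(2\theta)\}$, and the sum telescopes.
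\end{proof}

For the third lemma, fix a single invertible matrix $\Xi$ with unit columns $\xi_j$, and let $M=\Xi\Xi^T$ have eigenvalues $\mu_i$. For $q\le1/2$, place each $j$ independently in $J$ with probability $q$, in $J'$ with probability $q$, and otherwise in neither. Define
\[
M_J=\sum_{j\in J}\xi_j\xi_j^T,\qquad R_J=(I+M_J)^{-1},\qquad\Phi_J=I-R_J,\qquad T=\Phi_J\Phi_{J'} .
\]
Let $W$ be the $p\times p$ matrix whose $j$th row is $\mathbf 1\{j\in J\}\,\xi_j^TR_J\Phi_{J'}$. Then $\Xi W=T$ and $\|T\|_\op\le1$. Put $v_q=\E\tr T$.

\begin{lemma}\label{lem:sub}
The following hold.
\begin{enumerate}
\item[(a)] $\E\|T\|_F^2\le v_q$, $\E\|W\|_F^2\le v_q$, and $\|\E W\|_F^2\le qv_q$.
\item[(b)] $\sum_qv_q/q\le\tr\psi(M)$, where the sum runs over $q=1/2,1/4,\dots$
\item[(c)] $\|\E T\|_F^2\ge\frac14\#\{i:\mu_i\ge12/q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $\Phi_J^2$ and $R_JM_JR_J$ are $\preceq\Phi_J$. Hence $\|T\|_F^2$ and $\|W\|_F^2$ are at most $\tr(\Phi_{J'}\Phi_J\Phi_{J'})\le\tr T$. Each row of $W$ vanishes outside an event of probability $q$, so the last claim follows by Cauchy--Schwarz.

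(b) We have $I+M_J+M_{J'}=(I+M_J)(I-T)(I+M_{J'})$, and the eigenvalues of $T$ lie in $[0,1)$. With $\phi(q)=\E\log\det(I+M_J)$, it follows that
\[
v_q\le-\E\log\det(I-T)=2\phi(q)-\phi(2q),
\]
where $\phi(1)=\log\det(I+M)$. Hadamard's inequality for the Gram matrix gives $\phi(q)\le qp\log2$. Telescoping, and using $(1+\mu)/2\ge\sqrt\mu$ and $\tr M=p$, we get
\[
\sum_qv_q/q\le2\{p\log2-\phi(1)\}\le-\log\det M=\tr\psi(M).
\]

(c) Let $z$ be a unit eigenvector with eigenvalue $\mu\ge12/q$. The ridge regression identity is
\[
z^TR_Jz=\min_{t}\Big\{\big\|z-\sum_{j\in J}t_j\xi_j\big\|^2+\sum_{j\in J}t_j^2\Big\}.
\]
Choose $t_j=\langle\xi_j,z\rangle/(q\mu)$. Then $\sum_{j\in J}t_j\xi_j$ has mean $z$, and each of the two terms has expectation at most $1/(q\mu)$. Since $|z^TR_JR_{J'}z|\le(z^TR_Jz+z^TR_{J'}z)/2$,
\[
\E z^TTz\ge1-\tfrac32\E(z^TR_Jz+z^TR_{J'}z)\ge1-\frac6{q\mu}\ge\frac12 .
\]
Square and sum over orthonormal eigenvectors.
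\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Matrix operations on tuples act class by class. For random tuples $B$ of $p\times p$ matrices and $Y$ of $n_k\times p$ matrices, put
\[
\tau(B)=\E\sum_kn_k\tr B_k,\qquad|B|^2=\tau(B^TB),\qquad\|Y\|^2=\E\sum_k\|Y_k\|_F^2 .
\]
If $N$ is standard Gaussian and independent of $B$, then $\|NB\|=|B|$. Write $\mathsf D=\E D(M)=\tau(\psi(M))<\infty$ and $\mathsf R=\E F(M)+4\mathsf H$.

\medskip\noindent\emph{Step 1: likelihood ratios.}
For fixed $M'$, the variable $e^{-F(M')/2}$ is a likelihood ratio and has mean one. If $M'$ is a function of $\Xi$, the Donsker--Varadhan inequality therefore gives
\[
\E F(M')\ge-2I(Z;\Xi)\ge-2\mathsf H .
\]
Taking $M'=M$ shows that $2\mathsf H\le\mathsf R$. Let $\beta(\mu)=\log\{(1+\mu)^2/(4\mu)\}$. Since $F(M)=2F((I+M)/2)+\sum_kn_k\tr\beta(M_k)$,
\begin{equation}\label{eq:bhat}
\tau(\beta(M))\le\mathsf R .
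\end{equation}
Next take $M'=\min(M,2)$, defined spectrally. Since $\log_+(\mu/2)\le7\beta(\mu)$,
\[
\E\sum_k\tr Z_k(M_k-2I)_+Z_k^T=\E F(M)-\E F(M')+\tau(\log_+(M/2))\le8\mathsf R .
\]

Obtain $U$ from $\Xi$ by truncating its singular values at $\sqrt2$. Then $(\Xi-U)(\Xi-U)^T\preceq(M-2I)_+$. By (T), there is a standard Gaussian $\tilde Z$, independent of $\Xi$, with $\|Z-\tilde Z\|^2\le2\mathsf H$. Hence
\begin{equation}\label{eq:Delta}
\Delta:=Z\Xi-\tilde ZU=Z(\Xi-U)+(Z-\tilde Z)U\quad\text{satisfies}\quad\|\Delta\|^2\le16\mathsf R+8\mathsf H\le20\mathsf R .
\end{equation}

\medskip\noindent\emph{Step 2: two families of channels.}
Let $N$ be a further standard Gaussian tuple, independent of $(\Xi,Z,\tilde Z)$. Then $Z'=(Z+N)/\sqrt2$ and $Z''=(Z-N)/\sqrt2$ are independent and standard Gaussian. Let $\Delta_j\in\mathbb R^n$ stack the $j$th columns of $\Delta$.
\begin{itemize}
\item The first family has state $\Xi$, trivial $V$, and outputs $O_j=\xi_j$.
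\item The second has state $\cS=(\Xi,Z,\tilde Z,N)$, side information $V=Z'$, and outputs $O_j=(\xi_j,\Delta_j+g)$, where $g\sim N(0,I_n)$ is drawn afresh for each output.
\end{itemize}
In the second family, $I(O_j;\cS)\le H(\xi_j)+\frac12\E\|\Delta_j\|_2^2$. From such an output and $Z'$ one can compute
\begin{equation}\label{eq:y}
y_j=\sqrt2\,Z'\xi_j-(\Delta_j+g)=N\xi_j+\tilde Zu_j-g,
\end{equation}
where $u_j$ is the $j$th column of $U$.

Fix $b=2^{17}$, and let $q$ range over $1/b,1/(2b),1/(4b),\dots$ Let $I^1_q$ and $I^2_q$ be the values of $I(\cO_\theta;\cO'_\theta\mid V)$ at $\theta=4bq$ in the two families, and put $I_q=I^1_q+I^2_q$. By Lemma~\ref{lem:telescope} and~\eqref{eq:Delta},
\begin{equation}\label{eq:Isum}
\sum_qI_q/q\le8b\big(2\mathsf H+\tfrac12\|\Delta\|^2\big)\le88b\,\mathsf R .
\end{equation}

\medskip\noindent\emph{Step 3: estimators that carry little information.}
Fix $q$. Use the marks to split a sample of intensity $4bq$ into $b$ samples of intensity $4q$. Each of these contains index $j$ with probability $1-e^{-4q}\ge2q$. By thinning, each therefore supplies sets $J,J'$ as in Lemma~\ref{lem:sub}, with one output for every retained index. These determine $T$ and $W$ in every class.

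From now on, $v_q$ denotes $\tau(T)$. Let $\bar T$ and $\bar W$ be the conditional means of $T$ and $W$ given $\Xi$. Lemma~\ref{lem:sub} gives
\begin{equation}\label{eq:v}
|T|^2\le v_q,\qquad|W|^2\le v_q,\qquad|\bar W|^2\le qv_q,\qquad\sum_qv_q/q\le\mathsf D .
\end{equation}
In the second family,~\eqref{eq:y} also lets us compute
\[
Y=\sum_{j\in J}y_jW_{j\cdot}=NT+\tilde ZUW-\mathsf gW,
\]
where $\mathsf g$ collects the noise columns. The Gaussian tuples $N,\tilde Z,\mathsf g$ are independent of each other and of $(\Xi,J,J')$. Hence $\|Y\|^2\le4v_q$, and $\E[Y\mid\cS]=\bar Y:=N\bar T+\tilde ZU\bar W$.

Apply Lemma~\ref{lem:replica} to the average of the $b$ copies of $T$ in the first family, and to the average of the $b$ copies of $Y$ in the second. Use independent randomness for the two. With $\varepsilon=(v_q/b)^{1/2}$, we obtain $\hat T$ and $\hat Y$ such that
\[
\|\hat T\|_\op\le1,\qquad|\hat T-\bar T|\le3\varepsilon,\qquad\|\hat Y-\bar Y\|\le6\varepsilon .
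\]
Here $\hat T$ is generated from $\Xi$ alone, so $(\hat T,\Xi)$ is independent of $N$, and $I(\hat T;\cS\mid Z')\le I(\hat T;\Xi)\le I_q^1$. Also $I(\hat Y;\cS\mid Z')\le I_q^2$, and $\hat T,\hat Y$ are conditionally independent given $\cS$. Since $Z''$ is independent of $Z'$,
\begin{equation}\label{eq:info}
I(Z'';\hat T,\hat Y,Z')=I(Z'';\hat T,\hat Y\mid Z')\le I(\cS;\hat T,\hat Y\mid Z')\le I_q .
\end{equation}

\medskip\noindent\emph{Step 4: two bounds on $N\hat T-\hat Y$.}
First, $N\hat T-\hat Y=N(\hat T-\bar T)-\tilde ZU\bar W-(\hat Y-\bar Y)$. By the independence just noted,~\eqref{eq:v}, and $q\le1/b$,
\[
\|N\hat T-\hat Y\|\le(9+\sqrt2)\varepsilon .
\]
Second, by (T) and~\eqref{eq:info}, there is a standard Gaussian $Z^\circ$, independent of $(\hat T,\hat Y,Z')$, with $\|Z''-Z^\circ\|^2\le2I_q$. Since $\sqrt2N=Z'-Z''$,
\[
\sqrt2(N\hat T-\hat Y)=(Z'\hat T-\sqrt2\hat Y)-Z^\circ\hat T-(Z''-Z^\circ)\hat T .
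\]
The first two terms on the right are orthogonal in $L^2$, and $\|\hat T\|_\op\le1$. Therefore
\[
\sqrt2\,\|N\hat T-\hat Y\|\ge|\hat T|-\sqrt{2I_q} .
\]
Combining the two bounds gives $|\bar T|\le\sqrt{2I_q}+18\varepsilon$, and so
\begin{equation}\label{eq:level}
|\bar T|^2\le4I_q+648\,v_q/b .
\end{equation}

\medskip\noindent\emph{Step 5: adding the scales.}
For each $\mu\ge12b$ there is an admissible $q$ with $12/q\le\mu<24/q$. Lemma~\ref{lem:sub}(c), together with~\eqref{eq:Isum},~\eqref{eq:v} and~\eqref{eq:level}, gives
\[
\tau(M\mathbf 1\{M\ge12b\})\le96\sum_q\frac{4I_q+648v_q/b}{q}\le Cb\,\mathsf R+\frac{62208}{b}\mathsf D\le C\mathsf R+\frac12\mathsf D .
\]
We have $\psi(\mu)\le\mu$ for $\mu\ge12b$, and $\psi\le C\beta$ on $(0,12b]$. By~\eqref{eq:bhat}, $\mathsf D\le C\mathsf R+\mathsf D/2$, which proves the proposition.
\end{proof}

\subsection{A single regression}

\begin{lemma}\label{lem:reg}
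Fix $j,k$ and $S$ with $u=|S|\le n_k/2$, and suppose that $n_k\ge20$. Drop these indices from $a,\omega,\rho$, and put
\[
\ell=\|\Sigma^{1/2}(\hat a-a)\|^2/\hat\omega+\psi(\omega/\hat\omega).
\]
Then $\E e^{\rho/8}\le e^{u+2}$. Moreover, there is a variable $\zeta=\zeta^{(k)}_{jS}\ge0$ with $\E\zeta\le Cn_ke^{-cn_k}$ such that:
\begin{enumerate}
\item[(a)] $n_k\ell\le C\rho+\zeta$;
\item[(b)] either $\hat\omega\le2\omega$, or $\zeta\ge n_k\{1+\|\Sigma^{1/2}(\hat a-a)\|^2/\omega+(\hat\omega/\omega)^2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu=n_k-u$. The vector $Z_k\xi_{jS}$ is standard Gaussian and independent of $\hat X_S^{(k)}$. Let $Q_1\sim\chi^2_u$ and $Q_2\sim\chi^2_\nu$ be the squared norms of its projections on the span of $\hat X_S^{(k)}$ and on the orthogonal complement. Then $\hat\omega/\omega=Q_2/n_k$ and $\rho=Q_1+n_k\psi(Q_2/n_k)$.

Direct substitution gives
\[
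n_k\psi(Q_2/n_k)\le n_k\psi(Q_2/\nu)+n_k\log(n_k/\nu)\le2\nu\psi(Q_2/\nu)+2u .
\]
Chernoff's bound gives $\PP\{\nu\psi(Q_2/\nu)>2y\}\le2e^{-y}$, so $\E e^{\nu\psi(Q_2/\nu)/4}\le3$. Thus $\E e^{\rho/8}\le3e^{u/4}(4/3)^{u/2}\le e^{u+2}$.

For $u\ge1$, we can write $\|\Sigma^{1/2}(\hat a-a)\|^2/\omega=g^T\mathsf W^{-1}g$. Here $\mathsf W$ is the Gram matrix of the whitened design, $g\sim N(0,I_u)$ has $\|g\|^2=Q_1$, and $g,\mathsf W,Q_2$ are independent. This quantity equals $Q_1/Q_3$, where $Q_3\sim\chi^2_{\nu+1}$ is independent of $(Q_1,Q_2)$ \cite[Theorem 3.2.12]{Mui}. For $u=0$, set $Q_3=n_k$. In both cases $\ell=(Q_1/Q_3)(n_k/Q_2)+\psi(n_k/Q_2)$.

Let $B$ be the event that $Q_3<n_k/4$ or $Q_2\notin[n_k/4,2n_k]$. Its probability is at most $3e^{-cn_k}$. Outside $B$, we have $\hat\omega\le2\omega$ and $n_k\ell\le16Q_1+Cn_k\psi(Q_2/n_k)\le C\rho$. Define
\[
\zeta=n_k\{1+\ell+Q_1/Q_3+(Q_2/n_k)^2\}\mathbf 1_B .
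\]
Since $\nu\ge n_k/2\ge10$, the expression in braces has second moment at most $C$. Cauchy--Schwarz gives the bound on $\E\zeta$.
\end{proof}

\subsection{Random events}

In this subsection we assume $n_{\min}\ge\max(2d,20)$ and fix $x>0$.

The \emph{profile} of node $j$ is $\bS_j=(S_j^{(1)},\dots,S_j^{(K)})$. For a profile $\bS$ with $u=|\bigcup_kS^{(k)}|$ and $v=\sum_k|S^{(k)}|$, put
\[
t(\bS)=u\log(ep/u)+v\log(eKu/v)+u+v+1 .
\]
At most $\binom pu\binom{Ku}v$ profiles have given $(u,v)$, so $\sum_\bS e^{-t(\bS)}\le e^{-1}(1-e^{-1})^{-2}\le1$. By the log-sum inequality and~\eqref{eq:cpl},
\begin{equation}\label{eq:Gamma}
\Gamma(\bG):=\sum_jt(\bS_j)\le2\cpl(\bG)+p .
\end{equation}
Let $\bG^*$ attain the minimum in $\mathcal R$, and define
\begin{align*}
\mathcal E_1&=\{D(\bG)\le C_1[F(\bG)+4\Gamma(\bG)+4p(1+x)]\text{ for all }\bG\in\mathbb F\},\\
\mathcal E_2&=\{\rho(\bG)\le8[2Kp+m(\bG)+\Gamma(\bG)+px]\text{ for all }\bG\in\mathbb F\},\\
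\mathcal E_3&=\{F(\bG^*)\le2D(\bG^*)+4px\}.
\end{align*}

\begin{lemma}\label{lem:events}
Each of these events has probability at least $1-e^{-x}$.
\end{lemma}

\begin{proof}
Let $E$ be the complement of $\mathcal E_1$, and suppose that $\delta=\PP(E)>0$. On $E$, let $\Xi$ be the tuple of a violating collection, selected by a fixed rule. Outside $E$, let $\Xi_k=I$, so that $D=F=0$ there. Conditioning on $\mathbf 1_E$ and using $\sum e^{-t}\le1$, we get
\[
H(\xi_j)\le\delta\log(e/\delta)+\E[\mathbf 1_E\,t(\bS_j)].
\]
Proposition~\ref{prop:key} now yields
\[
4C_1p(1+x)\delta\le\E[\mathbf 1_E(D-C_1F-4C_1\Gamma)]\le4C_1p\,\delta\log(e/\delta).
\]
Hence $\delta\le e^{-x}$.

For $\mathcal E_2$, let $V_j$ be the maximum of $\frac18\sum_k\rho^{(k)}_{jS^{(k)}}-2K-v-t(\bS)$ over profiles with all $|S^{(k)}|\le d$. The classes are independent, so Lemma~\ref{lem:reg} gives $\E e^{V_j}\le1$. By convexity, $\E\exp(p^{-1}\sum_jV_j)\le1$. Markov's inequality then gives $\PP(\sum_jV_j>px)\le e^{-x}$.

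For $\mathcal E_3$, let $\mu_{ki}\in(0,p]$ be the eigenvalues associated with $\bG^*$, and put $y_{ki}=(\mu_{ki}-1)/(2p)$. Then $|y_{ki}|\le1/2$ and $\sum_iy_{ki}=0$. By~\eqref{eq:psi},
\[
\log\E e^{(F-D)/(4p)}=\sum_{k,i}\frac{n_k}2\{-\log(1-y_{ki})-y_{ki}\}\le\sum_{k,i}\frac{n_k}2y_{ki}^2\le\frac D{4p}.
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:union}}\label{app:main}

\emph{Selection of the graph.} Assume Condition~\ref{A} and $n_{\min}\ge\max(2d,20)$; the latter follows from Condition~\ref{B} when $\alpha\le1/20$. Optimality in~\eqref{eq:score} and $\rho\ge0$ give
\[
F(\hat\bG)+n\pen(\hat\bG)\le F(\bG^*)+n\pen(\bG^*)+\rho(\hat\bG).
\]
On $\mathcal E_1\cap\mathcal E_2\cap\mathcal E_3$, it follows that
\begin{align*}
D(\hat\bG)/C_1+n\pen(\hat\bG)\le{}&2D(\bG^*)+n\pen(\bG^*)+8m(\hat\bG)+12\Gamma(\hat\bG)\\
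&+16Kp+4p+16px .
\end{align*}
By~\eqref{eq:cpl},~\eqref{eq:Gamma} and Condition~\ref{A}, we have $8m+12\Gamma\le32\cpl+12p\le\frac n2\pen+12p$. We absorb this term and use $\mathcal E_2$ once more. With probability at least $1-3e^{-x}$,
\begin{equation}\label{eq:select}
D(\hat\bG)+n\pen(\hat\bG)+\rho(\hat\bG)\le C(n\mathcal R+px).
\end{equation}
Since $p\le n\mathcal R$, integrating over $x$ bounds the expectation of the left side by $Cn\mathcal R$.

\medskip\noindent\emph{Part (i).} Let $\mathcal Z$ be the sum of $\zeta^{(k)}_{jS}$ over all $j,k$ and $|S|\le d$. There are at most $(ep/d)^d\le e^{\alpha n_{\min}}$ such sets $S$, and $n_{\min}\ge1/\alpha$. For small $\alpha$, Lemma~\ref{lem:reg} therefore gives $\E\mathcal Z\le Kp\,e^{-cn_{\min}}$. In particular $\PP(\mathcal Z>Kp)\le e^{-cn_{\min}}$. By~\eqref{eq:KL} and Lemma~\ref{lem:reg}(a),
\[
2nL_{\KL}\le D(\hat\bG)+C\rho(\hat\bG)+\mathcal Z .
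\]
Both claims now follow from~\eqref{eq:select}.

\medskip\noindent\emph{Part (ii).} Fix a class and an ordering $\pi$ consistent with its estimated graph. Let $a_{j\pi}$ and $\omega_{j\pi}\le\sigma_0^2$ be the $j$th column of $A_{0\pi}$ and the $j$th variance of $\Omega_{0\pi}$. Apply~\eqref{eq:KL} to the complete DAG with ordering $\pi$, for which $\log\det M_\G=0$. This gives
\[
2\KL(P\|P_{\hat A,\hat\Omega})=\sum_j\kappa_j,\qquad\kappa_j=\frac{\|\Sigma^{1/2}(\hat a_j-a_{j\pi})\|^2}{\hat\omega_j}+\psi\Big(\frac{\omega_{j\pi}}{\hat\omega_j}\Big).
\]
If $\hat\omega_j\le2\sigma_0^2$, then Condition~\ref{C} and~\eqref{eq:psi} give
\[
\|\hat a_j-a_{j\pi}\|^2+(\hat\omega_j-\omega_{j\pi})^2\le(2\sigma_0^2/\Lambda+8\sigma_0^4)\kappa_j .
\]
Otherwise, let $S$ be the selected parent set. Since $\|\Sigma^{1/2}(a_{jS}-a_{j\pi})\|^2=\omega_{jS}-\omega_{j\pi}\le\sigma_0^2$, Lemma~\ref{lem:reg}(b) bounds the same quantity by $C'\zeta_{jS}^{(k)}/n_k$. Thus
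\begin{equation}\label{eq:FKL}
L_F\le C'\Big(L_{\KL}+\frac1n\sum_{j,k}\zeta^{(k)}_{j\hat S_j^{(k)}}\Big)\le C'(L_{\KL}+\mathcal Z/n),
\end{equation}
and (ii) follows from the proof of (i).

\medskip\noindent\emph{Part (iii).} Each part of class $k$ has at least $\max(2d,20)$ rows, and between $n_k/3$ and $n_k$ rows. Applying~\eqref{eq:select} to the first parts gives $\E[\mathcal K(\hat\bG)+\cpl(\hat\bG)/n]\le C\mathcal R$. Given the first parts, the graph is fixed. Lemma~\ref{lem:reg} and Jensen's inequality give $\E\rho\le8(|S|+2)$ and $\E\zeta\le C$ for each refitted regression. By~\eqref{eq:KL}, the conditional expectation of $L_{\KL}$ is at most $\mathcal K(\hat\bG)+C\{Kp+m(\hat\bG)\}/n$. Now use $m\le\cpl$, and the first inequality in~\eqref{eq:FKL} for $L_F$.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor:union}]
Condition~\ref{A} holds by~\eqref{eq:cpl}. Take $x=\log(ep^2)$. The true collection is feasible and has $\mathcal K=0$, so $\mathcal R+px/n\le2\lambda^2s$. Condition~\ref{B} gives $n_{\min}\ge\log(ep)/\alpha$, so the failure probability in Theorem~\ref{thm:main} is at most $2p^{-2}$ for small $\alpha$. This proves the first two bounds.

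Now consider the pairs counted in Condition~\ref{D} for $\hat\pi$. They are edges of $\G^\un_{0\hat\pi}$, so $|\G^\un_{0\hat\pi}|\ge\kappa s$. Each of them that is missing from $\hat\G^\un$ contributes at least $2C_F\lambda^2/\kappa$ to $L_F$, so at most $\kappa s/2$ are missing. Hence $\frac\kappa2\max(s,|\G^\un_{0\hat\pi}|)\le|\hat\G^\un|\le Cs$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{app:lower}

The upper bounds follow from Theorem~\ref{thm:main} and~\eqref{eq:cpl}. We prove the lower bound.

\medskip\noindent\emph{Reduction to testing.} Let $\Theta=\Sigma^{-1}$ and $\Theta'=\Sigma'^{-1}$ have spectra in $[1/4,4]$. For any single-class output, the sum of its losses under $\Theta$ and $\Theta'$ is at least $c\|\Theta-\Theta'\|_F^2$.
\begin{itemize}
\item For the Frobenius loss, use the triangle inequality and the formula $\Theta=(I-A_{0\pi})\Omega_{0\pi}^{-1}(I-A_{0\pi})^T$. For every $\pi$, the diagonal entries of $\Omega_{0\pi}$ lie in $[1/4,4]$ and $\|I-A_{0\pi}\|_\op\le4$.
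\item For the Kullback--Leibler loss, the minimum of the sum over Gaussian outputs is $\log\det\frac{\Sigma+\Sigma'}2-\frac12\log\det(\Sigma\Sigma')$. Apply the strong concavity of $\log\det$ on this spectral range.
\end{itemize}

Suppose that there are $\nu$ observations and that $T$ exceeds a large constant. Consider a family of at least $e^{cT}$ such precision matrices. Assume that their pairwise squared Frobenius distances are at least $c\epsilon T/\nu$, and that their divergences from $N(0,I)$ are at most $C\epsilon T/\nu$. For a small absolute $\epsilon$, Fano's inequality then gives Bayes risk at least $cT/\nu$ under the uniform prior. We construct three families.

The last two use $\Omega=I$ and a matrix $A$ whose only nonzero block $B$ runs from the first $h=\lfloor p/2\rfloor$ nodes to the next $h$. If $\|B\|_\op\le1/2$, the spectral constraint holds. The divergence from $N(0,I)$ is $\|B\|_F^2/2$, and $\|\Theta-\Theta'\|_F\ge\|B-B'\|_F$. For $s\ge1$, put
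\[
\delta=\lceil s/p\rceil\le d,\qquad w=\lfloor h/\delta\rfloor,\qquad r=\min(s,\delta^2w)\ge s/6 .
\]

\medskip\noindent\emph{Variances.} Take $A=0$ and $\Omega=I+\sqrt{\epsilon/\nu}\,\mathrm{diag}(z)$, with $z$ in a Varshamov--Gilbert packing of $\{0,1\}^p$. This gives $T=p$.

\medskip\noindent\emph{Edge weights.} Let $s>p$, so that $\delta\ge2$ and $r=\delta^2w$, and let $\nu\ge d$. Take $B$ block diagonal, with $w$ blocks of size $\delta\times\delta$ and entries $\pm\sqrt{\epsilon/\nu}$. At least half of all $\delta\times\delta$ sign matrices have norm at most $C\sqrt\delta$ \cite[Section 4.4]{Vsh}. Using only these leaves at least $2^{3r/4}$ matrices $B$, all of norm at most $1/2$ for small $\epsilon$. A Hamming ball of radius $r/10$ has at most $2^{r/2}$ elements. Greedy packing therefore gives a family with $T=r\asymp s$ on a fixed DAG.

For each of these two families, draw the classes independently, with $\nu=n_k$ in class $k$. The other classes then carry no information about class $k$. The Bayes risk is at least $\sum_kw_k\,cT/n_k=cKT/n$. This proves the lower bound $cK(p+s)/n$.

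\medskip\noindent\emph{Locations of the edges.} If $w<(2e)^4$ or $r\log w\le p$, then $s\log(ep^2/s)\le C(p+s)$, and we are done. Otherwise $r\log w\asymp s\log(ep^2/s)$.

View a $\delta w\times\delta w$ matrix as an array of $\delta^2$ blocks of size $w\times w$, and fix $r$ of its (block, column) pairs. Place one nonzero entry in each of these pairs, using distinct rows within each block. There are at least $(w/e)^r$ ways to do so. At most $2^rw^{r/2}$ of them differ from a given one in at most $r/2$ pairs. Greedy packing gives at least $w^{r/4}$ supports, any two of which differ in more than $r/2$ pairs.

Each support is a bipartite graph with maximum degree at most $\delta$. By Marcus, Spielman and Srivastava~\cite{MSS}, the edges of any graph can be signed so that the largest eigenvalue of the signed adjacency matrix is at most the spectral radius of the universal cover. Here that radius is at most $2\sqrt\delta$. Choose such a signing for each support, and give the entries magnitude $\sqrt{\epsilon(\log w)/n}$. Since $\delta\log w\le d\log(ep/d)\le n$, we have $\|B\|_\op\le2\sqrt\epsilon\le1/2$.

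Give all classes the same parameter, so that $\nu=n$ and $T=r\log w$. The Bayes risk is then at least $cs\log(ep^2/s)/n$, which completes the proof.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{AAZ} B. Aragam, A. A. Amini and Q. Zhou. Learning directed acyclic graphs with penalized neighbourhood regression. arXiv:1511.08963, 2015.
\bibitem{BC} A. R. Barron and T. M. Cover. Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37, 1991.
\bibitem{BCG} A. Bhattacharyya, D. Choo, R. Gajjala, S. Gayen and Y. Wang. Learning sparse fixed-structure Gaussian Bayesian networks. arXiv:2107.10450, 2021.
\bibitem{CT} H. Chang and F. Taskin. Leveraging heterogeneity for identifiability: Bayesian order-based learning of multiple DAGs. arXiv:2605.15639, 2026.
\bibitem{Chen} X. Chen, H. Sun, C. Ellington, E. Xing and L. Song. Multi-task learning of order-consistent causal graphs. \emph{NeurIPS}, 2021.
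\bibitem{DLA} C. Deng, I. Lee and B. Aragam. Nonasymptotic causal structure learning in generalized linear DAGs with continuous optimization. arXiv:2611.11667, 2026.
\bibitem{LC} K. Lee and X. Cao. Bayesian joint inference for multiple directed acyclic graphs. arXiv:2008.06190, 2020.
\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava. Interlacing families I: Bipartite Ramanujan graphs of all degrees. \emph{Ann. of Math.} 182, 2015.
\bibitem{Mon} A. Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19, 2008.
\bibitem{Mui} R. J. Muirhead. \emph{Aspects of Multivariate Statistical Theory}. Wiley, 1982.
\bibitem{Pis} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--1981.
\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
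\bibitem{RY} D. G. Rasines and G. A. Young. Splitting strategies for post-selection inference. \emph{Biometrika} 110, 2023.
\bibitem{RZ} D. Russo and J. Zou. Controlling bias in adaptive data analysis using information theory. \emph{AISTATS}, 2016.
\bibitem{Tal} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 1996.
\bibitem{vdGB} S. van de Geer and P. B\"uhlmann. $\ell_0$-penalized maximum likelihood for sparse directed acyclic graphs. \emph{Ann. Statist.} 41, 2013.
\bibitem{Vsh} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Ver} N. Verzelen. Adaptive estimation of covariance matrices via Cholesky decomposition. \emph{Electron. J. Stat.} 4, 2010.
\bibitem{WSU} Y. Wang, S. Segarra and C. Uhler. High-dimensional joint estimation of multiple directed Gaussian graphical models. \emph{Electron. J. Stat.} 14, 2020. arXiv:1804.00778.
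\bibitem{XTKS} T. Xu, A. Taeb, S. K\"u\c{c}\"ukyavuz and A. Shojaie. Integer programming for learning directed acyclic graphs from non-identifiable Gaussian models. arXiv:2404.12592, 2024.
\bibitem{YZ} R. W. Yeung and Z. Zhang. On symmetrical multilevel diversity coding. \emph{IEEE Trans. Inform. Theory} 45, 1999.
\end{thebibliography}

\end{document}
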